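\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\CC{\mathbb{C}}
\def\FF{\mathbb{F}}
\def\PP{\mathbb{P}}
\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\Sym{\mathfrak{S}}
\def\D{\mathcal{D}}
\def\K{\mathcal{K}}
\def\h{\mathcal{H}}
\def\fg{\mathfrak{g}}
\def\fb{\mathfrak{b}}
\def\ft{\mathfrak{t}}
\def\fn{\mathfrak{n}}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\av}{av}

\begin{document}
\title[Reflection invariants in integral cohomology]{Partitioned polytopes and reflection invariants in integral cohomology}
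\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a finite reflection group $W$ preserve a lattice and a rational polytope $P$ whose toric variety $X$ is smooth, and let $Y$ be the toric orbifold of the part of $P$ in a closed chamber. It is known that $H^*(X;\QQ)^W\cong H^*(Y;\QQ)$. We determine the fixed subring over every commutative ring. Over $\ZZ$ it is the lattice in $H^*(Y;\QQ)$ spanned by the classes of the faces, each divided by an explicit number. For partitioned weight polytopes of all Lie types we obtain generators and relations. In type $A$ we find all fields over which the fixed subring is isomorphic to the cohomology ring of $Y$ itself. We also prove that the theorem of B\u{a}libanu and Crooks on regular Hessenberg varieties holds with arbitrary coefficients.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Weyl chambers of a crystallographic root system $\Phi$ form the normal fan of a weight polytope, and they define a smooth projective toric variety $X_\Phi$. A set $K$ of simple roots gives a parabolic subgroup $W_K$, which acts on $X_\Phi$. The part of the weight polytope in a closed chamber of $W_K$ is a \emph{partitioned weight polytope}, with toric orbifold $X_\Phi(K)$. Horiguchi, Masuda, Shareshian and Song proved in \cite[Theorem 1.1]{HMSS} that
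\begin{equation}\label{eq_HMSS}
H^*(X_\Phi;\QQ)^{W_K}\cong H^*(X_\Phi(K);\QQ)
\end{equation}
in the classical types, extending a consequence of the work of Blume in \cite{Blu}. The isomorphism was then obtained for polygons by Song in \cite{Song}, for full Weyl groups of all types by Gui, Hu and Liu in \cite{GHL}, and for all $\Phi$ and $K$ by Gong in \cite{Go1,Go2}. The strongest geometric statement is due to Crowley, Gong and Simpson. They show in \cite{CGS} that, for every rational polytope stable under a reflection group of the lattice, the quotient of the toric variety is the toric variety of the partitioned polytope.

None of these results determines the fixed subring at a prime dividing the order of the group, where invariants need not agree with the cohomology of the quotient. The closest integral result that we know is that of Abe and Zeng in \cite{AZ}. For type $A$ and the full Weyl group, they identify the integral fixed subring with the cohomology ring of the Peterson variety and give a presentation of it.

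Here we extend \eqref{eq_HMSS} to all coefficient rings, for all smooth projective toric varieties with reflection symmetry. Let $M$ be a lattice, $V=M\otimes\RR$, and $W\le GL(M)$ a finite group generated by reflections, with closed chamber $D$. Let $P\subset V$ be a full-dimensional $W$-stable rational polytope whose toric variety $X$ is smooth. We will see that
\[
Q=P\cap D
\]
is simple, so its toric variety $Y$ is an orbifold. A face $E$ of $Q$ gives a class $[Y_E]\in H^*(Y;\QQ)$. Write $\widehat E$ for the smallest face of $P$ containing $E$, and $M_E$, $M_{\widehat E}$ for the groups of lattice vectors parallel to these faces. Let $Z_E\le W$ be the pointwise stabilizer of $E$, and let $\av_E\colon V\to V$ be the average over $Z_E$. We set
\[
\iota(E)=[\av_E(M_{\widehat E}):M_E],\qquad d(E)=\frac{|Z_E|}{\iota(E)},\qquad \mu_E=\frac{[Y_E]}{d(E)},
\]
and let $\D\subset H^*(Y;\QQ)$ be the $\ZZ$-span of all the $\mu_E$. Let $\pi\colon X\to Y$ be the quotient map of \cite{CGS}.

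\begin{theorem}\label{main}
The lattice $\D$ is a subring of $H^*(Y;\QQ)$. For every commutative ring $R$, the map $\pi^*$ induces an isomorphism of graded $R$-algebras
\[
\D\otimes R\cong H^*(X;R)^W .
\]
The classes $\mu_{E_v}$ of the descending faces at the vertices $v$ of $Q$, defined in Section~\ref{sec_vertices}, form a basis of $\D$.
\end{theorem}

The case $R=\QQ$ contains \eqref{eq_HMSS}. That case follows from \cite{CGS}, which is an input to our proof.

Following \cite{Go2}, we call $P$ \emph{nondegenerate} if no vertex of $P$ is fixed by a reflection in $W$. This holds in the setting of \eqref{eq_HMSS}, where $W=W_K$ and $M$ is the root lattice of $\Phi$. For such $P$ the denominators can be collected in a ring that does not depend on $P$. Let $s_k$ $(k\in K)$ be the simple reflections of $W$. Write $s_k(u)=u-\alpha_k^\vee(u)\alpha_k$, with $\alpha_k\in M$ primitive and $\alpha_k^\vee\ge0$ on $D$. For $J\subset K$, let $V_J$ be the span of the $\alpha_j$ with $j\in J$, put $M_J=M\cap V_J$, and let $c_J$ be the order of the cokernel of $(\alpha_j^\vee)_{j\in J}\colon M_J\to\ZZ^J$. Define
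\[
\K_\QQ=\QQ[y_k\mid k\in K]\Big/\Big(y_k\sum_{j\in K}\alpha_j^\vee(\alpha_k)\,y_j\ \Big|\ k\in K\Big),\qquad
y^{(J)}=\frac{c_J}{|W_J|}\prod_{j\in J}y_j,
\]
and let $\K\subset\K_\QQ$ be the $\ZZ$-span of the $y^{(J)}$. Note that $y^{(\{k\})}=y_k$. Let $\mathcal F$ be the set of facets of $P$ whose relative interiors meet $D$, and let $\nu_F$ be the primitive outward normal of $F$.

\begin{theorem}\label{thm_pres}
Assume that $P$ is nondegenerate. Then $\K$ is a ring with basis $\{y^{(J)}\mid J\subset K\}$. For every commutative ring $R$,
\[
H^*(X;R)^W\cong(\K\otimes R)[x_F\mid F\in\mathcal F]/\mathcal I,
\]
where $\deg x_F=\deg y_k=2$ and $\mathcal I$ is generated by
\begin{enumerate}
\item $\sum_{F}\nu_F(u)x_F-\sum_k\alpha_k^\vee(u)y_k$ for $u\in M$;
\item $x_{F_1}\cdots x_{F_l}$ whenever $F_1\cap\dots\cap F_l=\emptyset$; and
\item $x_Fy^{(J)}$ whenever $F$ is not $W_J$-stable.
\end{enumerate}
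\end{theorem}

Thus the rational presentation in \cite[Section 4]{HMSS} becomes an integral one once the products of wall classes are suitably divided. In the setting of \eqref{eq_HMSS}, $c_J$ is the determinant of the Cartan matrix of $J$. The divisor $|W_J|/c_J$ is then $l!$ for $J$ of type $A_l$, $2^{l-1}l!$ for $B_l$ or $C_l$, and $2^{l-3}l!$ for $D_l$. The algebra $\K_\QQ$ and these constants go back to Klyachko \cite{Kly}. Divided classes also appear in the work of Goldin, Mihalcea and Singh on Peterson varieties \cite{GMS}.

One may ask whether \eqref{eq_HMSS} survives a change of coefficients as it stands. The map $\pi^*\colon H^*(Y;R)\to H^*(X;R)^W$ is an isomorphism exactly when $|W|$ is invertible in $R$, by transfer and because $\pi$ has degree $|W|$. This does not exclude some other isomorphism. In type $A$ we settle the question.

\begin{theorem}\label{thm_range}
Let $\Phi$ be of type $A_{n-1}$, let $K$ be arbitrary, and let $\FF$ be a field of characteristic $p>0$. The graded $\FF$-algebras $H^*(X_\Phi;\FF)^{W_K}$ and $H^*(X_\Phi(K);\FF)$ are isomorphic if and only if $p\nmid|W_K|$ or $n=p\le3$. In particular, \eqref{eq_HMSS} fails over $\ZZ$ whenever $n\ge3$ and $K\ne\emptyset$.
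\end{theorem}

We prove these three theorems in Sections \ref{sec_proof}, \ref{sec_pres} and \ref{sec_range}. In Section~\ref{sec_hess} we show that the integral fixed subring for $X_\Phi$ is nevertheless the cohomology ring of a variety, namely a regular Hessenberg variety. In fact we prove the theorem of B\u{a}libanu and Crooks from \cite{BalCro} for all Hessenberg spaces and all coefficient rings. Section~\ref{sec_open} records what we leave open.

\section{Toric orbifolds and reflection quotients}

\subsection{Classes of faces}
For a face $F$ of a polytope, $V_F$ is the linear space parallel to $F$ and $M_F=M\cap V_F$. We write $X_F$ and $Y_E$ for the orbit closures given by faces of $P$ and $Q$. The following facts can be found in \cite[Section 10]{Dan} and \cite[Sections 5.1, 5.2]{Ful}. The group $H_*(X;\ZZ)$ is free and is spanned by the $[X_F]$. If $Q$ is simple, then $H^*(Y;\QQ)$ satisfies Poincar\'e duality and has the Danilov--Jurkiewicz presentation. Disjoint faces have product zero. If $E\cap E'\neq\emptyset$ and the codimensions add, then
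\begin{equation}\label{eq_int}
[Y_E]\,[Y_{E'}]=\frac{[Y_{E\cap E'}]}{[M:M_E+M_{E'}]}.
\end{equation}

\subsection{Dominant faces}
Fix a $W$-invariant inner product, and let $H_J$ be the fixed space of $W_J$. The stabilizer of a point $x\in D$ is generated by simple reflections, and each $x-wx$ is a nonnegative combination of simple roots \cite[1.12]{Hum}. A linear functional $\eta$ is \emph{dominant} if $\eta(\alpha_k)\ge0$ for all $k$. In that case $\eta(wx)\le\eta(x)$ for $x\in D$.

We call a face $F$ of $P$ \emph{dominant} if its relative interior meets $D$. Every face has a dominant translate under $W$. Put $J(F)=\{k\in K\mid\alpha_k\in V_F\}$.

\begin{lemma}\label{lem_dom}
A face $F$ of $P$ is dominant if and only if it is the set where some dominant functional attains its maximum. For such $F$, the following hold.
\begin{enumerate}
\item If $x\in F$, then the point of $Wx\cap D$ lies in $F$.
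\item The barycenter of $F$ lies in $D$, and $F\cap D$ is cut from $F$ by the inequalities $\alpha_k^\vee\ge0$ with $k\in J(F)$.
\item The setwise stabilizer of $F$ is $W_{J(F)}\times Z_F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x\in D$ be a relative interior point of $F$. Its stabilizer preserves $F$, so $F$ is the maximum set of a functional $\eta$ invariant under that stabilizer. If $s_kx=x$, then $\eta(\alpha_k)=0$. Otherwise $\eta(s_kx)\le\eta(x)$ gives $\eta(\alpha_k)\ge0$. Conversely, let $F$ be the maximum set of a dominant $\eta$. Then (1) holds, so $\dim(F\cap D)=\dim F$ and $F$ is dominant.

If $\eta(\alpha_k)>0$, then $\alpha_k^\vee\ge0$ on $F$. If $\eta(\alpha_k)=0$, then $s_k$ preserves $F$, and either $k\in J(F)$ or $s_k$ fixes $F$ pointwise. This gives (2). The stabilizer of $F$ is that of its barycenter, so it is generated by simple reflections of these two kinds. Their roots lie in $V_F$ and $V_F^\perp$ respectively, which gives (3).
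\end{proof}

Let $E$ be a face of $Q$ and put $F=\widehat E$. Then $F$ is dominant. Looking at a relative interior point of $E$, we find $J\subset J(F)$ with $E=F\cap D\cap H_J$ and $Z_E=W_J\times Z_F$. On $V_F$ the map $\av_E$ is the projection onto $V_E$ with kernel $V_J$. Hence
\begin{equation}\label{eq_iota}
\iota(E)=[M_F:M_E+M_J].
\end{equation}

\subsection{The quotient map}
We use the following form of \cite[Theorem 1.2, Corollary 1.3 and Section 3]{CGS}.

\begin{theorem}[Crowley--Gong--Simpson]\label{thm_CGS}
There is a ring isomorphism $\Psi\colon\CC[D\cap M]\to\CC[M]^W$ such that the exponents of $\Psi(\chi^u)$ lie in the convex hull of $Wu$. For every full-dimensional $W$-stable rational polytope $P$, it identifies the graded semigroup algebra of the cone over $P\cap D$ with the invariants in that of the cone over $P$. The resulting morphism $\pi\colon X\to Y$ is the quotient by $W$.
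\end{theorem}

In particular $\pi^*\colon H^*(Y;\QQ)\to H^*(X;\QQ)^W$ is an isomorphism. Note also that the map of function fields given by $\pi$ does not depend on $P$.

\begin{lemma}\label{lem_push}
If $F$ is dominant, then $\pi(X_F)=Y_{F\cap D}$ and $\pi_*[X_F]=|W_{J(F)}|\,[Y_{F\cap D}]$.
\end{lemma}

\begin{proof}
Let $F$ be the maximum set of a dominant $\eta$, and let $u$ be a lattice point in $lQ\setminus lF$ for some $l\ge1$. Since $\eta\le\eta(u)$ on $Wu$, no exponent of $\Psi(\chi^u)$ lies in $lF$. Thus $\pi(X_F)\subset Y_{F\cap D}$, and equality holds by dimension. The stabilizer of $F$ acts on $X_F$ with kernel $Z_F$, so the degree is $|W_{J(F)}|$ by Lemma~\ref{lem_dom}(3).
\end{proof}

\section{Vertices of partitioned polytopes}\label{sec_vertices}

\subsection{The cone at a vertex}
Let $v$ be a vertex of $Q$, and put $F=\widehat{\{v\}}$ and $J=J(F)$. By the discussion before \eqref{eq_iota}, we have $V_F=V_J$, and the stabilizer of $v$ is $W_J\times Z_F$. Since $X$ is smooth, the primitive inward normals $\ell_1,\dots,\ell_m$ of the facets of $P$ through $v$ define a surjection $M\to\ZZ^m$ with kernel $M_F$. Let $e_1,\dots,e_m$ be the dual basis of $V_F^\perp$.

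The reflection group $Z_F$ acts faithfully on $V_F^\perp$ and permutes this basis. A reflection that permutes a basis is a transposition. Hence $Z_F$ is the product of the symmetric groups on its orbits. We reindex the basis as $e_{b,i}$ $(1\le i\le m_b)$, where $b$ runs over the orbits, so that the simple roots of $Z_F$ are positive multiples of the $e_{b,i}-e_{b,i+1}$. In $V=V_F\oplus V_F^\perp$, the tangent cone of $Q$ at $v$ is then
\begin{equation}\label{eq_cone}
\{x\in V_J\mid\alpha_j^\vee(x)\ge0\text{ for }j\in J\}\times\prod_b\{\ell_{b,1}\ge\dots\ge\ell_{b,m_b}\ge0\}.
\end{equation}
This cone is simplicial, so $Q$ is simple. Its edges are spanned by the fundamental weights of $W_J$ in $V_J$ and by the sums $e_{b,1}+\dots+e_{b,i}$.

\subsection{Ascending and descending faces}
We adapt the usual construction of a homology basis from a generic functional, as in \cite[Section 5.2]{Ful}. Fix a functional $\xi$ that is positive on all simple roots and separates the vertices of $Q$. The \emph{descending face} $E_v$ is the face of $Q$ spanned by the edges at $v$ along which $\xi$ decreases.

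Fundamental weights are nonnegative combinations of simple roots, so the edges in $V_J$ ascend. Also $\xi(e_{b,1})>\xi(e_{b,2})>\cdots$. Hence there are integers $0\le t_b\le m_b$ such that $e_{b,1}+\dots+e_{b,i}$ ascends exactly when $i\le t_b$. Let $U_v$ be the face of $P$ through $v$ with
\[
V_{U_v}=\{\ell_{b,i}=0\text{ for all $b$ and all }i>t_b\}.
\]
By \eqref{eq_cone}, $U_v$ is dominant and $U_v\cap D$ is the face of $Q$ spanned by the ascending edges at $v$. That every ascending face of $Q$ comes from a face of $P$ is the point of our choice of $\xi$.

Put $\hat\xi(x)=\max_{w\in W}\xi(wx)$. This function is convex and $W$-invariant, and it agrees with $\xi$ on $D$.

\begin{lemma}\label{lem_min}
The minimum of $\hat\xi$ on $U_v$ is attained only at $v$.
\end{lemma}

\begin{proof}
The minimum of $\xi$ on $U_v\cap D$ is attained only at $v$. By Lemma~\ref{lem_dom}(1), the minimum set of $\hat\xi$ on $U_v$ is $U_v\cap Wv$. This set is finite and convex.
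\end{proof}

\begin{lemma}\label{lem_diag}
We have $\langle\pi^*\mu_{E_v},[X_{U_v}]\rangle=1$, and $\langle\pi^*\mu_{E_v},[X_{U_{v'}}]\rangle=0$ if $\xi(v')>\xi(v)$.
\end{lemma}

\begin{proof}
If $\xi(v')>\xi(v)$, then $E_v$ and $U_{v'}\cap D$ are disjoint, and the second claim follows from Lemma~\ref{lem_push}. Write $E=E_v$ and $U=U_v$. By Lemma~\ref{lem_push} and \eqref{eq_int}, the first claim says that
\begin{equation}\label{eq_dE}
d(E)=\frac{|W_{J(U)}|}{[M:M_E+M_U]}.
\end{equation}
The group $W_{J(U)}$ preserves $U$, so it fixes $v$ by Lemma~\ref{lem_min}. Therefore $W_{J(U)}=W_J\times\prod_b\Sym_{t_b}$.

The space $V_E\subset V_F^\perp$ is given by $\ell_{b,1}=\dots=\ell_{b,t_b+1}$ for the orbits with $t_b<m_b$, and by $\ell_{b,1}=\dots=\ell_{b,m_b}=0$ for the others. The latter equations alone define $V_{\widehat E}$ in $V$. Let $\kappa$ be the product of the numbers $t_b+1$ over the orbits with $t_b<m_b$. Then $|Z_E|=\kappa\,|W_{J(U)}|$.

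The coordinates $\ell_{b,i}$ with $i>t_b$ identify $M/M_U$ with a standard lattice $L$, and they map $V_E$ isomorphically onto $L\otimes\RR$. The image of $M_E$ has index $[M:M_E+M_U]$ in $L$. Applying $\av_E$ replaces the coordinate $\ell_{b,t_b+1}$ by the mean of $\ell_{b,1},\dots,\ell_{b,t_b+1}$ and keeps the later coordinates. So the image of $\av_E(M_{\widehat E})$ contains $L$ with index $\kappa$. Thus $\iota(E)=\kappa\,[M:M_E+M_U]$, and \eqref{eq_dE} follows.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec_proof}

We will show that
\begin{itemize}
\item[(A)] every class $\pi^*\mu_E$ is integral, and
\item[(B)] the classes $[X_{U_v}]$ generate the coinvariants $H_*(X;\ZZ)_W$.
\end{itemize}
We begin with a special case of (A). Write $\mu_J=\mu_{Q\cap H_J}$.

\begin{lemma}\label{lem_nondeg}
Assume that $P$ is nondegenerate.
\begin{enumerate}
\item If a face $F$ of $P$ contains a point fixed by $s_k$, then $\alpha_k\in V_F$.
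\item If $F$ is dominant of dimension $|J|$, then $\langle\pi^*\mu_J,[X_F]\rangle$ is $1$ if $V_F=V_J$ and is $0$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The hyperplane $\{\eta\mid\eta(\alpha_k)=0\}$ does not meet the interior of the normal cone of any vertex, since $s_k$ would fix that vertex. So each normal cone lies on one side of it. The normal cone at a point fixed by $s_k$ is $s_k$-stable, and therefore lies in the hyperplane.

(2) Put $E=Q\cap H_J$. This face contains the barycenter of $P$, so $\widehat E=P$ and $Z_E=W_J$. By (1) and Lemma~\ref{lem_dom}, $F$ meets $E$ if and only if $V_F=V_J$. In that case Lemma~\ref{lem_push} and \eqref{eq_int} give $\langle\pi^*[Y_E],[X_F]\rangle=|W_J|/[M:M_E+M_J]$. This is $d(E)$ by \eqref{eq_iota}.
\end{proof}

\begin{proposition}\label{prop_A}
For every face $E$ of $Q$, the class $\pi^*\mu_E$ lies in $H^*(X;\ZZ)$.
\end{proposition}

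\begin{proof}
The map $\pi_*$ is injective on $H_*(X;\QQ)^W$. By Poincar\'e duality, the claim is therefore equivalent to the existence of $\zeta\in H_*(X;\ZZ)^W$ with
\begin{equation}\label{eq_zeta}
\pi_*\zeta=\frac{|W|}{d(E)}[Y_E].
\end{equation}

First let $E=Q\cap H_J$. If $P$ is nondegenerate, the claim follows from Lemma~\ref{lem_nondeg}(2), since the translates of dominant faces span $H_*(X;\ZZ)$. In general, add to $P$ the convex hull of a free $W$-orbit in $M$, and take a functorial resolution \cite[Chapter 3]{Kol} of the resulting toric variety. This gives a $W$-stable polytope $\widetilde P$ whose fan is nonsingular and refines both the fan of $P$ and the chamber decomposition. So $\widetilde P$ is nondegenerate. The map $\widetilde X\to X$ descends to a map $\widetilde Y\to Y$, which is the identity on the dense torus by Theorem~\ref{thm_CGS}. The faces $\widetilde Q\cap H_J$ and $E$ have the same normal cone and the same value of $d$. The first orbit closure therefore maps birationally onto the second, and we obtain $\zeta$ by pushing forward from $\widetilde X$.

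Now let $E=F\cap D\cap H_J$ with $F=\widehat E$, and put $W'=W_{J(F)}$. After moving its barycenter to the origin, $F$ is a $W'$-stable polytope for the lattice $M_F$, with partitioned polytope $F\cap D$. By Lemma~\ref{lem_push}, its quotient map and $\pi|_{X_F}$ agree on the classes of faces, hence on homology. The case just treated and \eqref{eq_iota} give $\zeta'\in H_*(X_F;\ZZ)^{W'}$ with
\[
\pi_*\zeta'=\frac{|W'|\,\iota(E)}{|W_J|}[Y_E].
\]
Since $Z_F$ acts trivially on $X_F$, the image of $\zeta'$ in $H_*(X;\ZZ)$ is fixed by $W'\times Z_F$. Let $\zeta$ be the sum of its translates over $W/(W'\times Z_F)$. As $Z_E=W_J\times Z_F$, this class satisfies \eqref{eq_zeta}.
\end{proof}

\begin{proposition}\label{prop_B}
The classes $[X_{U_v}]$ generate $H_*(X;\ZZ)_W$.
\end{proposition}

\begin{proof}
We show that each $[X_F]$ lies in their span, by descending induction on $\min_F\hat\xi$. We may assume that $F$ is dominant. Let $v$ be the vertex of $F\cap D$ where $\xi$ is smallest. Then $F\cap D\subset U_v$, so $F\subset U_v$ and $\min_F\hat\xi=\xi(v)$.

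Suppose that $F\ne U_v$, and choose a face $F^+\subset U_v$ having $F$ as a facet. Since $X_{F^+}$ is smooth, some character has a simple zero along $X_F$ and has order zero along the other facets of $F^+$ through $v$. Its divisor expresses $[X_F]$ as an integer combination of classes of faces of $U_v$ that miss $v$. By Lemma~\ref{lem_min}, the induction hypothesis applies to these faces.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $H_*(X;\ZZ)$ is free, we have
\[
H^*(X;R)^W=\Hom(H_*(X;\ZZ)_W,R).
\]
By Proposition~\ref{prop_A} and Lemma~\ref{lem_diag}, the pairing of the $\pi^*\mu_{E_v}$ with the generators in Proposition~\ref{prop_B} is given by a unitriangular integer matrix. Hence those generators form a basis of $H_*(X;\ZZ)_W$, and the $\pi^*\mu_{E_v}$ form a basis of $H^*(X;R)^W$ for every $R$. With Proposition~\ref{prop_A} this gives $\pi^*\D=H^*(X;\ZZ)^W$. As $\pi^*$ is an injective ring homomorphism on $H^*(Y;\QQ)$, all the assertions follow.
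\end{proof}

\begin{example}
Let $\Sym_n$ permute the coordinates of $P=[0,1]^n$. Then $X=(\PP^1)^n$ and $Y=\PP^n$, with hyperplane class $h$. The face of $Q$ on which $j$ coordinates equal $1$ has $Z_E=\Sym_j$ and $\iota(E)=1$. Its class $\mu_E=h^j/j!$ pulls back to the $j$-th elementary symmetric polynomial in the generators of $H^2(X;\ZZ)$. So $\D$ is a truncated divided power algebra, although $Y$ is smooth.
\end{example}

\section{A presentation of the ring of invariants}\label{sec_pres}

In this section $P$ is nondegenerate. Lemma~\ref{lem_nondeg}(1) shows that every facet of $P$ meeting $D$ has a dominant normal, so it belongs to $\mathcal F$. The facets of $Q$ are the $F\cap D$ with $F\in\mathcal F$ and the walls $Q\cap H_{\{k\}}$. Let $x_F$ and $y_k$ be the Danilov--Jurkiewicz generators of $H^*(Y;\QQ)$ for the normals $\nu_F$ and $-\alpha_k^\vee$.

For $\tau\subset\mathcal F$ and $J\subset K$, put $x_\tau=\prod_{F\in\tau}x_F$ and
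\[
E(\tau,J)=Q\cap H_J\cap\bigcap_{F\in\tau}F.
\]
This set is nonempty if and only if the facets in $\tau$ meet and are all $W_J$-stable. Necessity follows from Lemma~\ref{lem_nondeg}(1). For sufficiency, take the barycenter of their intersection. In particular, the relations in Theorem~\ref{thm_pres} hold in $H^*(Y;\QQ)$.

\begin{lemma}\label{lem_monomial}
If $E=E(\tau,J)$ is nonempty, then $\mu_E=x_\tau y^{(J)}$.
\end{lemma}

\begin{proof}
We have $\widehat E=\bigcap_{F\in\tau}F$ and $Z_E=W_J$. By \cite[Section 5.1]{Ful}, $[Y_E]=q\,x_\tau\prod_{j\in J}y_j$, where $q$ is the order of the cokernel of the map $M\to\ZZ^\tau\oplus\ZZ^J$ given by the normals. Since $M\to\ZZ^\tau$ is surjective, $q$ is also the order of the cokernel of $M_{\widehat E}\to\ZZ^J$. The kernel of the last map is $M_E$, so $c_J=q\,\iota(E)$ by \eqref{eq_iota}.
\end{proof}

\begin{lemma}\label{lem_K}
The lattice $\K$ is a subring of $\K_\QQ$, and the $y^{(J)}$ form a basis of it.
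\end{lemma}

\begin{proof}
Put $y_J=\prod_{j\in J}y_j$. In $\K_\QQ$ we have $y_J\sum_j\alpha_j^\vee(\alpha_k)y_j=0$ for $k\in J$. The Cartan matrix of $J$ is invertible, so each $y_Jy_k$ is a combination of square-free monomials. Hence the $y^{(J)}$ span $\K_\QQ$.

Multiplying relation (1) for $u=\alpha_k$ by $y_k$ shows that $y_k\mapsto y_k$ defines a ring homomorphism $\K_\QQ\to H^*(Y;\QQ)$. It sends $y^{(J)}$ to $\mu_J$. For each $J$, let $F$ be the maximum set of a generic dominant functional vanishing on $V_J$. Then $V_F\subset V_J$ by genericity, and $V_F\supset V_J$ by Lemma~\ref{lem_nondeg}(1). By Lemma~\ref{lem_nondeg}(2), evaluation on $[X_F]$ extracts the coefficient of $y^{(J)}$. Thus the $y^{(J)}$ are independent, and $\K$ is the preimage of the subring $\D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_pres}]
By Theorem~\ref{main} we may take $R=\ZZ$. Let $\mathcal A=\K[x_F]/\mathcal I$. By Lemmas \ref{lem_monomial} and \ref{lem_K}, there is a ring homomorphism $\mathcal A\to\D$. It sends the monomials $x_\tau y^{(J)}$ for which $E(\tau,J)$ is a descending face to a basis. It suffices to show that these monomials span $\mathcal A$.

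We use induction on the degree in the variables $x_F$. Modulo terms of lower degree, relation (1) reads $\sum_F\nu_F(u)x_F=0$. Suppose that a nonzero monomial contains $x_F^2$. Its facets meet, so by smoothness there is $u\in M$ on which $\nu_F$ is $1$ and the normals of its other facets vanish. The relation replaces one factor $x_F$ by variables that did not occur. Repeating this, we reduce to monomials $x_\tau y^{(J)}$ with $E=E(\tau,J)$ nonempty.

For these we use a second induction, on $\max_E\xi$. Let $v$ be the vertex where this maximum is attained. If $E\ne E_v$, then some descending edge at $v$ leaves a facet of $Q$ containing $E$. Since $P$ is nondegenerate, all $m_b$ in \eqref{eq_cone} equal $1$, so every edge that leaves a wall ascends. The facet in question therefore comes from some $F\in\tau$. Moreover $v$ is still the highest vertex of $E^+=E(\tau\setminus\{F\},J)$.

Choose $u\in M$ on which $\nu_F$ is $1$ and the normals of the other facets of $P$ through $v$ vanish. The relation expresses $x_\tau y^{(J)}$ through the monomials of faces of $E^+$ that miss $v$. These have a smaller maximum of $\xi$, which completes the induction.
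\end{proof}

\section{Coefficient fields in type $A$}\label{sec_range}

We now prove Theorem~\ref{thm_range}. Let $X$ be the permutohedral variety of type $A_{n-1}$ and $W=W_K$. Let $N_1,\dots,N_s$ be the orbits of $W$ on $[n]$, with sizes $n_1,\dots,n_s$. The cases $p\nmid|W|$ and $n=2$ are clear, so we assume that $n\ge3$ and $p\mid|W|$. An index $a$ is \emph{large} if $n_a\ge p$. At least one index is large.

For either of the two algebras in the theorem, the \emph{radical} is the space of classes of degree $2$ that annihilate all classes of degree $2n-4$. We write $\rho_X$ and $\rho_Y$ for the codimensions of the two radicals.

\subsection{Classes of degree two}
A function $f$ on the subsets of $[n]$ gives a class $[f]\in H^2(X)$, that of the virtual permutohedron $P_f$ with support numbers $f(I)-f(\emptyset)$. Over any ring, each class has a unique \emph{normalized} representative, which vanishes on sets of size at most one. So $H^2(X;\FF)$ is a permutation module, and $H^{2n-4}(X;\FF)$ is its dual. Invariant classes are given by functions of $c=(c_1,\dots,c_s)$, where $c_a=|I\cap N_a|$, modulo affine functions.

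The radical of $H^*(X;\FF)^W$ consists of the normalized invariant functions supported on orbits of size divisible by $p$. Let $\lambda(m)$ be the number of $i$ with $p\nmid\binom mi$. By Lucas' theorem, it is the product of the numbers $t+1$ over the base-$p$ digits $t$ of $m$. Counting orbits gives
\begin{equation}\label{eq_rhoX}
\rho_X=\prod_a\lambda(n_a)-1-s+\#\{a\mid p\text{ divides }n_a\}.
\end{equation}

\begin{lemma}\label{lem_pic}
Via Poincar\'e duality over $\QQ$, the map $\pi^*$ identifies $H_{2n-4}(Y;\ZZ)$ with $H^2(X;\ZZ)^W$. It identifies $H^2(Y;\ZZ)$ with the subgroup of classes $[f]$ such that
\begin{equation}\label{eq_cong}
f(c)\equiv f(c')\pmod l\quad\text{whenever $c-c'$ is $l$ times a coordinate vector.}
\end{equation}
\end{lemma}

\begin{proof}
The quotient of $H_{2n-4}(Y;\ZZ)$ by the classes of facets is finite and embeds in the Borel--Moore homology of the dense torus, so it is zero. The divisor class group of $Y$ is torsion-free because $Y$ has a smooth fixed point. Hence it equals $H_{2n-4}(Y;\ZZ)$. For $n\ge3$ the coroots are primitive, so the classes of facets are the $x_F$ and $y_k$. The first claim now follows from Theorem~\ref{thm_pres}.

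The group $H^2(Y;\ZZ)$ is the Picard group \cite[Theorem 12.3.2]{CLS}. A rational class belongs to it exactly when the vertices of its virtual polytope are congruent modulo $M$. If $[f]$ is ample, the corresponding polytope for $Y$ is $P_f\cap D$ by Theorem~\ref{thm_CGS}. Its vertices are the barycenters of the dominant faces given by ordered partitions of $[n]$ with each part inside some $N_a$. Their coordinates are the numbers $(f(c)-f(c'))/l$ with $c,c'$ as in \eqref{eq_cong}. By linearity this holds for all $f$. A partition into singletons gives an integral vertex, so the condition is that all these numbers are integers.
\end{proof}

Suppose that $H^*(Y;\ZZ)$ has no $p$-torsion. By Lemma~\ref{lem_pic}, the radical of $H^*(Y;\FF)$ is then the kernel of $\pi^*\colon H^2(Y;\FF)\to H^2(X;\FF)$. The image consists of classes of functions with period $p$ in each variable. Hence
\begin{equation}\label{eq_rhoY}
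\rho_Y\le\prod_a\min(n_a+1,p)-1-s.
\end{equation}

\subsection{Nilpotent classes}
A face of the permutohedron is a product of smaller permutohedra. On each factor, $[f]$ is given by the restriction of $f$ to an interval of subsets. Let $\Delta_a$ be the forward difference in the variable $c_a$. The degrees of $[f]$ on the edges are the values of the functions $-\Delta_a\Delta_bf$.

\begin{lemma}\label{lem_nil}
Let $2\le j<p$, and let $[f]$ be a class in the radical of $H^*(X;\FF)^W$ with $[f]^j=0$.
\begin{enumerate}
\item If $n_a\ge2j$, then $\Delta_a^2f=0$.
\item If $\Delta_a^2f=0$ for all large $a$, then $[f]=0$.
\item If $p=3$, then all such classes lie on finitely many lines through the origin.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Fix all variables except $c_a$, and let $g_1,\dots,g_r$ be the successive values of $-\Delta_a^2f$. Here $r=n_a-1\ge2j-1$. Suppose that some $g_i\ne0$. We claim that there is $J\subset[r]$ of size $j$ such that each maximal interval in $J$ contains exactly one $i$ with $g_i\ne0$, and this $i$ is an endpoint.

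Let $i$ be the first index with $g_i\ne0$. If $i\ge j$, take $J=[i-j+1,i]$. If $i<j$ and $g$ is not zero on $[i+2,r]$, take $[1,i]$ together with a set of size $j-i$ in $[i+2,r]$. Such a set exists by induction, since $r-i-1\ge2(j-i)-1$. In the remaining case the last index $l$ with $g_l\ne0$ is at most $j$, and we take $J=[l,l+j-1]$. This proves the claim.

The set $J$ gives a $j$-dimensional face with one factor for each maximal interval. On that factor, $[f]$ is $g_i$ times the class of a unimodular simplex. So the degree of $[f]^j$ on the face is a product of nonzero $g_i$ times a divisor of $j!$. This is a contradiction.

(2) Let $a$ be large and $b\ne a$. The function $\Delta_a\Delta_bf$ does not depend on $c_a$. Let $e$ be one of its values. There is a face that permutes $j$ elements of $N_a$ and one of $N_b$, on which $f$ is $e\,c_ac_b$ up to an affine function. There $[f]$ is $-e$ times the class of a unimodular $j$-cube. Hence $j!\,e^j=0$ and $e=0$. It follows that the normalized representative of $[f]$ does not depend on the large variables. Where these variables are zero it vanishes, because the orbits there have size prime to $p$. So it vanishes everywhere.

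(3) Here $j=2$. Let $[f]\ne0$. By (1) and (2), we have $\Delta_a^2f\ne0$ for some $a$ with $n_a=3$. On a hexagon that permutes $N_a$, the degree of $[f]^2$ is $g_1^2+4g_1g_2+g_2^2=(g_1-g_2)^2$. So $\Delta_a^2f$ does not depend on $c_a$.

Let $g$ and $g+\delta$ be its values before and after increasing some other variable $c_b$ by one. The three values of $\Delta_a\Delta_bf$ in between are $e$, $e+\delta$, $e+2\delta$ for some $e$. Consider the two corresponding hexagons, each of which permutes two elements of $N_a$ and one of $N_b$. On them we have
\[
-[f]=g\sigma_1+z(\sigma_2+\sigma_3)+\delta\theta,\qquad z=e\ \text{ or }\ z=e+\delta,
\]
where the $\sigma_i$ are the classes of the root segments and $\theta$ is that of a unimodular triangle. The intersection numbers of these four classes are all $1$, except that $\sigma_i^2=0$. Therefore
\[
4gz+2z^2+2\delta g+4\delta z+\delta^2=0
\]
for both values of $z$. A square face gives $(g+\delta)e=0$.

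Subtracting the two hexagon equations gives $\delta(g+e)=0$. If $\delta\ne0$, then $e=-g$, and the first hexagon equation becomes $(\delta-g)^2=0$. Then $(g+\delta)e=-2\delta^2\ne0$, which is impossible. So $\delta=0$. Thus $\Delta_a^2f$ is a nonzero constant, and the square gives $\Delta_a\Delta_bf=0$ for all $b\ne a$. Finally, a nonzero value of $\Delta_b\Delta_{b'}f$ with $b,b'\ne a$ would give a square on which $[f]^2\ne0$. Hence $[f]$ is a multiple of the class of $\binom{c_a}2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm_range}}
First let $n=p=3$, so that $s=1$. The surface $Y$ is simply connected and $H_2(Y;\ZZ)$ is free, so its cohomology is torsion-free. We have $\rho_X=1$ and $\rho_Y\le1$. The function with values $0,2,2,0$ satisfies \eqref{eq_cong}, so $\rho_Y=1$. Both algebras are thus given by a symmetric form of rank one on a plane, and they are isomorphic.

In every other case, assume that the algebras are isomorphic. We may take $\FF$ infinite. Since $H^*(Y;\FF)$ vanishes in odd degrees, $H^*(Y;\ZZ)$ has no $p$-torsion. Among the large indices, let $a$ be one for which the leading base-$p$ digit $t$ of $n_a$ is smallest.

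\emph{Case 1: $t=p-1$.} For each large $b$ we have $\lambda(n_b)\ge p$, with equality only if $p\mid n_b$. For the other indices $\lambda(n_b)=n_b+1$. So \eqref{eq_rhoX} and \eqref{eq_rhoY} give $\rho_X>\rho_Y$, a contradiction.

\emph{Case 2: $t\le p-2$, and no $n_b$ equals $3$ if $p=3$.} Put $j=t+1$. Every large $b$ satisfies $n_b\ge tp$ and $n_b\ge4$, and hence $n_b\ge2j$. By Lemma~\ref{lem_nil}, no nonzero class in the radical of $H^*(X;\FF)^W$ has vanishing $j$-th power. We find such a class on $Y$.

The projection of $X$ to the projective space with coordinates $N_a$ descends to
\[
Y\to\PP^{n_a-1}/\Sym_{n_a}=\PP(1,2,\dots,n_a).
\]
By Kawasaki's theorem \cite{Kaw}, the integral cohomology of the target has a basis $\gamma_i$ with $\gamma_1^i=(l_1^i/l_i)\gamma_i$. Here $l_1$ is the least common multiple of the weights, and the $p$-part of $l_i$ is the product of the $i$ largest $p$-parts of the weights. Let $p^e$ be the largest of these. It occurs exactly $t$ times, so $p$ divides $\gamma_1^j$.

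The pullback $\beta\in H^2(Y;\ZZ)$ of $\gamma_1$ is given by the function $l_1\mathbf 1_{c_a>0}$. Its reduction lies in the radical because $p\mid l_1$. The reduction is nonzero because $(l_1/p)\mathbf 1_{c_a>0}$ violates \eqref{eq_cong} for $l=p^e$. This is a contradiction.

\emph{Case 3: $p=3$, some orbit has size $3$, and $s\ge2$.} We may take $n_a=3$. Choose $b\ne a$. Let $h_0\in H^2(X;\ZZ)$ be the class of $\mathbf 1_{c_a>0}$. For $i\in N_b$, let $h_i$ be the class of $\mathbf 1_{i\in I}\mathbf 1_{c_a>0}$.

For $i,i'\in N_b\cup\{0\}$, the classes $h_i$ and $h_ih_{i'}$ are pulled back from $\Sym_3$-invariant classes on the permutohedral variety of $(N_a\cup\{i,i'\})\setminus\{0\}$. By transfer \cite[III.2]{Bre}, six times each of them descends to the quotient of that variety by $\Sym_3$. It therefore descends to $X/W'$, where $W'$ is the subgroup of $W$ fixing the nonzero indices involved. Transferring from $X/W'$ to $Y$, we find that
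\[
\beta=6h_0,\qquad \beta'=6\sum_{i\in N_b}h_i
\]
lie in $\pi^*H^2(Y;\ZZ)$, and that $\beta^2$, $\beta\beta'$ and $\beta'^2$ lie in $6\,\pi^*H^4(Y;\ZZ)$.

The kernel of $\pi^*$ on integral cohomology is torsion of order prime to $3$. So $\beta$ and $\beta'$ give classes in the radical of $H^*(Y;\FF)$ whose products vanish. They are independent: the function $2(u+u'c_b)\mathbf 1_{c_a>0}$ satisfies \eqref{eq_cong} only if $3$ divides both $u$ and $u'$. The radical thus contains a plane of classes with square zero, contrary to Lemma~\ref{lem_nil}(3).

Finally, an isomorphism over $\ZZ$ would give one over $\FF_2$ by Theorem~\ref{main} and the universal coefficient theorem. This proves the last assertion. \qed

\section{Hessenberg varieties}\label{sec_hess}

Let $G\supset B\supset T$ be a connected complex semisimple group, a Borel subgroup and a maximal torus, with Lie algebras $\fg\supset\fb\supset\ft$. Let $U$ be the unipotent radical of $B$, with Lie algebra $\fn$. In this section $W$ is the full Weyl group. Fix a \emph{Hessenberg space}, that is, a $B$-stable subspace $\h\supset\fb$ of $\fg$. For $x\in\fg$ and $w\in W$, put
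\[
\Hess(x)=\{gB\mid\Ad(g^{-1})x\in\h\},\qquad C_w(x)=\Hess(x)\cap BwB/B.
\]
Given a set $K$ of simple roots, choose $s_K\in\ft$ whose centralizer is the standard Levi subalgebra of $K$. Let $n_K$ be a sum of nonzero root vectors, one for each root in $K$. The element $r_K=s_K+n_K$ is regular.

We use two known facts. For $t$ in the regular part $\ft^\circ$ of $\ft$, the varieties $\Hess(t)$ form a smooth projective family, and every $C_w(t)$ is an affine space \cite{MPS}. The set $C_w(r_K)$ is nonempty exactly for $w$ in
\[
W(K)=\{w\in W\mid n_K\in\Ad(\dot w)\h\},
\]
and it is then an affine space \cite{Pre}. In both cases the closures of the cells give a basis of integral homology.

The integral equivariant cohomology of $\Hess(t)$ embeds in that of the fixed set $W$, and it surjects onto ordinary cohomology. So the homology groups of the $\Hess(t)$ form a constant local system on $\ft^\circ$. We call its fiber $L$. The translations $\dot w\colon\Hess(t)\to\Hess(wt)$ make $W$ act on $L$. Restricting to fixed points shows that the dual action is the dot action of Tymoczko \cite{Tym}. This monodromy description is due to Brosnan and Chow \cite{BroCho}; see also \cite{BalCro}.

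\begin{theorem}\label{thm_hess}
For every $\h$, $K$ and $t\in\ft^\circ$, and every commutative ring $R$, there is an isomorphism of graded $R$-algebras
\[
H^*(\Hess(r_K);R)\cong H^*(\Hess(t);R)^{W_K}.
\]
\end{theorem}

In characteristic zero this is \cite[Proposition 4.7]{BalCro}, whose proof, following \cite{BroCho}, uses the local invariant cycle theorem. We study the same specialization map directly on cells. Step 3 below extends a type $A$ computation of Cho, Hong and Lee in \cite{CHL}.

\begin{proof}
\emph{Step 1: the specialization map.} Choose a neighborhood $\mathcal N$ of $\Hess(r_K)$ in $G/B$ with a retraction $\varrho\colon\mathcal N\to\Hess(r_K)$. Choose a neighborhood $\mathcal B$ of $r_K$ in $\fg$ such that $\Hess(x)\subset\mathcal N$ for $x\in\mathcal B$. The adjoint quotient is a submersion at regular elements \cite{Kos}, so we may assume that its fibers in $\mathcal B$ are path connected. Let $\mathcal B'$ be a $W_K$-stable ball about $s_K$ in $\ft$ with $\mathcal B'+n_K\subset\mathcal B$.

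For $t\in\mathcal B'\cap\ft^\circ$, let $u_t\in U$ be the unique element with $\Ad(u_t)t=t+n_K$. Put
\[
f_t=\varrho\circ u_t\colon\Hess(t)\to\Hess(r_K).
\]
Since $\mathcal B'\cap\ft^\circ$ is connected, these maps all induce the same map $f_*\colon L\to H_*(\Hess(r_K);\ZZ)$.

Let $w\in W_K$. Join $t+n_K$ to $wt+n_K$ by a path in $\mathcal B$ inside their common conjugacy class $G/T$. As $T$ is connected, the path lifts to a path in $G$ from $u_t$ to $u_{wt}\dot w$. This gives a homotopy from $f_t$ to $f_{wt}\circ\dot w$. Hence $f_*$ factors through the coinvariants $L_{W_K}$.

\emph{Step 2: $f_*$ is surjective.} If $x\in\fb$ is regular, then $[\fb,x]=\fn$, because the centralizer of $x$ has dimension $\dim\ft$. Since $\ft\subset\Ad(\dot w)\h$, the map
\begin{equation}\label{eq_subm}
B\to\fb/(\fb\cap\Ad(\dot w)\h),\qquad b\mapsto\Ad(b^{-1})x,
\end{equation}
is a submersion. Its zero set is the preimage of $C_w(x)$ in $B$.

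Fix $t_0\in\ft^\circ$, and let $A$ be the set of $\epsilon\in\CC$ such that $\epsilon=0$ or $s_K+\epsilon t_0\in\ft^\circ$. Let $w\in W(K)$. By \eqref{eq_subm}, the affine spaces $C_w(r_K+\epsilon t_0)$ form a smooth family over $A$. Take its closure in $A\times G/B$, and let $\Gamma_\epsilon$ be the cycle of the fiber over $\epsilon$. Smoothness shows that $\Gamma_0$ is $[\overline{C_w(r_K)}]$, with coefficient one, plus a cycle supported on cells $C_v(r_K)$ with $v<w$. For small $\epsilon\ne0$, the cycle $\Gamma_\epsilon$ lies in $\Hess(r_K+\epsilon t_0)$ and is homologous to $\Gamma_0$ in $\mathcal N$. So the class of $\Gamma_0$ is in the image of $f_*$. Surjectivity follows by induction on the Bruhat order.

\emph{Step 3: $L_{W_K}$ is generated by $|W(K)|$ elements.} Over a $W$-stable dense Zariski open subset of $\ft^\circ$, the closures $\overline{C_w(t)}$ form flat families. They give a basis $\{\omega_w\}$ of $L$ that does not depend on $t$ in this subset.

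Let $w\notin W(K)$. For some $k\in K$, the root space of $\alpha_k$ is not contained in $\Ad(\dot w)\h$. Then $w^{-1}\alpha_k$ is negative, so $v=s_kw<w$. Let $U'$ be the unipotent radical of the minimal parabolic subgroup of $k$. If $u\dot wB\in\Hess(t)$ with $u\in U$, then the $\alpha_k$-component of $\Ad(u^{-1})t$ vanishes. As $\alpha_k(t)\ne0$, this forces $u\in U'$. Now $\dot s_k$ normalizes $U'$, and $BvB/B=U'\dot vB/B$. Therefore $\dot s_kC_w(t)=C_v(s_kt)$, and $s_k\omega_w=\omega_v$. By induction on length, the $\omega_w$ with $w\in W(K)$ generate $L_{W_K}$.

We now have a surjection from $L_{W_K}$, which has $|W(K)|$ generators, onto a free abelian group of rank $|W(K)|$. It is an isomorphism. Applying $\Hom(-,R)$ shows that the ring homomorphism $f_t^*$ is an isomorphism onto the invariants.
\end{proof}

When $\h$ is spanned by $\fb$ and the negative simple root spaces, $\Hess(t)$ is $X_\Phi$ by \cite{MPS}, and the dot action is the toric action (see \cite[Sections 1 and 6]{HMSS}). We obtain the following.

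\begin{corollary}
For this $\h$, in every Lie type and for every $K$, the ring $H^*(\Hess(r_K);\ZZ)$ is isomorphic to $\D\subset H^*(X_\Phi(K);\QQ)$, and it has the presentation in Theorem~\ref{thm_pres}.
\end{corollary}

\section{Open questions}\label{sec_open}

Theorems \ref{main}, \ref{thm_pres} and \ref{thm_hess} hold in all Lie types, but we have proved Theorem~\ref{thm_range} only in type $A$.

\begin{question}
Let $\Phi$ range over the irreducible root systems. Are there only finitely many triples $(\Phi,K,p)$ with $p\mid|W_K|$ for which $H^*(X_\Phi;\FF_p)^{W_K}$ and $H^*(X_\Phi(K);\FF_p)$ are isomorphic?
\end{question}

For weight polytopes, Section~\ref{sec_hess} realizes $\D$ by a degeneration of $X$. We do not have such a construction for the other polytopes in Theorem~\ref{main}.

\begin{question}
For which $P$ and $W$ does $X$ degenerate to a projective variety whose integral cohomology ring is $\D$?
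\end{question}

\begin{thebibliography}{99}

\bibitem{AZ} H. Abe and H. Zeng, \emph{The integral cohomology rings of Peterson varieties in type A}, arXiv:2203.02629.

\bibitem{BalCro} A. B\u{a}libanu and P. Crooks, \emph{Perverse sheaves and the cohomology of regular Hessenberg varieties}, arXiv:2004.07970.

\bibitem{Blu} M. Blume, \emph{Toric orbifolds associated with Cartan matrices}, Ann. Inst. Fourier \textbf{65} (2015).

\bibitem{Bre} G. Bredon, \emph{Introduction to Compact Transformation Groups}, Academic Press, 1972.

\bibitem{BroCho} P. Brosnan and T. Chow, \emph{Unit interval orders and the dot action on the cohomology of regular semisimple Hessenberg varieties}, Adv. Math. \textbf{329} (2018).

\bibitem{CHL} S. Cho, J. Hong and E. Lee, \emph{Bases of the equivariant cohomologies of regular semisimple Hessenberg varieties}, arXiv:2008.12500.

\bibitem{CLS} D. Cox, J. Little and H. Schenck, \emph{Toric Varieties}, American Mathematical Society, 2011.

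\bibitem{CGS} C. Crowley, T. Gong and C. Simpson, \emph{Toric varieties modulo reflections}, arXiv:2410.14653.

\bibitem{Dan} V. Danilov, \emph{The geometry of toric varieties}, Russian Math. Surveys \textbf{33} (1978).

\bibitem{MPS} F. De Mari, C. Procesi and M. Shayman, \emph{Hessenberg varieties}, Trans. Amer. Math. Soc. \textbf{332} (1992).

\bibitem{Ful} W. Fulton, \emph{Introduction to Toric Varieties}, Princeton University Press, 1993.

\bibitem{GMS} R. Goldin, L. Mihalcea and R. Singh, \emph{Positivity of Peterson Schubert calculus}, arXiv:2106.10372.

\bibitem{Go1} T. Gong, \emph{Homotopy types of toric orbifolds from Weyl polytopes}, arXiv:2407.16070.

\bibitem{Go2} T. Gong, \emph{On invariants of representations of Weyl groups associated with the cohomology of toric varieties}, arXiv:2602.23631.

\bibitem{GHL} T. Gui, H. Hu and M. Liu, \emph{Weyl group symmetries of the toric variety associated with Weyl chambers}, arXiv:2410.13617.

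\bibitem{HMSS} T. Horiguchi, M. Masuda, J. Shareshian and J. Song, \emph{Toric orbifolds associated with partitioned weight polytopes in classical types}, arXiv:2105.05453.

\bibitem{Hum} J. Humphreys, \emph{Reflection Groups and Coxeter Groups}, Cambridge University Press, 1990.

\bibitem{Kaw} T. Kawasaki, \emph{Cohomology of twisted projective spaces and lens complexes}, Math. Ann. \textbf{206} (1973).

\bibitem{Kly} A. Klyachko, \emph{Orbits of a maximal torus on a flag space}, Funct. Anal. Appl. \textbf{19} (1985).

\bibitem{Kol} J. Koll\'ar, \emph{Lectures on Resolution of Singularities}, Princeton University Press, 2007.

\bibitem{Kos} B. Kostant, \emph{Lie group representations on polynomial rings}, Amer. J. Math. \textbf{85} (1963).

\bibitem{Pre} M. Precup, \emph{Affine pavings of Hessenberg varieties for semisimple groups}, Selecta Math. \textbf{19} (2013).

\bibitem{Song} J. Song, \emph{Toric surfaces with symmetries by reflections}, arXiv:2202.10357.

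\bibitem{Tym} J. Tymoczko, \emph{Permutation actions on equivariant cohomology of flag varieties}, Contemp. Math. \textbf{460} (2008).

\end{thebibliography}

\end{document}
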